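\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\X}{{\mathscr X}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title[Hilbert schemes are dense in families]
{Hilbert schemes of $K3$ surfaces are dense in every non-isotrivial family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every non-isotrivial family of irreducible holomorphic symplectic manifolds of $K3^{[n]}$-type, projective or not, the fibers isomorphic to the Hilbert scheme of a $K3$ surface are dense. Over a curve, we count these fibers asymptotically and find their limiting distribution. Both results hold for generalized Kummer manifolds too.
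\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold $X$ is {\em irreducible holomorphic symplectic} if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form. The Beauville--Bogomolov pairing makes $H^2(X,\ZZ)$ a lattice of signature $(3,b_2(X)-3)$ \cite{beauville}.

The basic example is the Hilbert scheme, or Douady space, $S^{[n]}$ of $n\geq 2$ points on a $K3$ surface $S$. Its K\"ahler deformations are said to be of {\em $K3^{[n]}$-type}. Their second cohomology is isometric to the orthogonal sum
\begin{equation}\label{eq-lattice}
\Lambda_{K3}\oplus\ZZ\delta_0,\qquad (\delta_0,\delta_0)=2-2n,
\end{equation}
where $\Lambda_{K3}$ is the even unimodular lattice of signature $(3,19)$. On $S^{[n]}$, the divisor of non-reduced subschemes has class $2\delta_0$. We call a divisor $E\subset X$ {\em diagonal} if some isomorphism of $X$ with a Hilbert scheme $S^{[n]}$ carries $E$ to this divisor.

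A {\em family} $\X\to B$ is a proper holomorphic submersion onto a connected complex manifold, with irreducible holomorphic symplectic fibers $X_b$. Its {\em number of moduli} is the generic rank of its local period maps. The family is {\em non-isotrivial} if this number is positive.

\begin{thm}\label{thm-density}
Let $\X\to B$ be a family of $K3^{[n]}$-type with $m\geq 1$ moduli.
\begin{enumerate}
\item\label{item-all}
The set of $b\in B$, such that $X_b$ is isomorphic to $S^{[n]}$ for some $K3$ surface $S$, is dense in $B$.
\item\label{item-projective}
If $m\geq 2$, or if $\Pic(X_b)\neq 0$ for all $b$, then the set remains dense when $S$ is required to be projective.
\item\label{item-L}
Let $L\subset\Lambda_{K3}$ be a primitive sublattice of signature $(1,r-1)$, with $r\leq\min(m-1,19)$. The set remains dense when $S$ is required to admit a primitive embedding $L\hookrightarrow\Pic(S)$ whose image contains an ample class.
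\end{enumerate}
\end{thm}

The hypothesis of (\ref{item-projective}) cannot be dropped, and the bound in (\ref{item-L}) is optimal (Remark \ref{rem-sharp}). Part (\ref{item-projective}) covers all non-isotrivial families with projective fibers. Part (\ref{item-all}), applied to twistor families, shows that every hyperk\"ahler metric on a manifold of $K3^{[n]}$-type is isometric to a Ricci-flat K\"ahler metric on some $S^{[n]}$.

The theorem comes from a count. Let $B$ be a Riemann surface, and let $\kappa_b$ be a K\"ahler class on $X_b$ depending continuously on $b$. For $U\subset B$, let $\mathcal H(U,R)$ be the number of pairs $(b,E)$, where $b\in U$, $E$ is a diagonal divisor of $X_b$ whose class does not stay of type $(1,1)$ near $b$, and $([E],\kappa_b)\leq 2R$.

\begin{thm}\label{thm-count}
Let $\X\to B$ be a non-isotrivial family of $K3^{[n]}$-type over a Riemann surface. There is a locally finite, absolutely continuous measure $\mu$ on $B$, positive on every non-empty open set, such that
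\[
\lim_{R\to\infty}R^{-21}\,\mathcal H(U,R)=\mu(U)
\]
for every relatively compact open set $U$ whose boundary has area zero.

If $\kappa$ is the class of a polarization of the family, then $\mu$ is a constant multiple of the Chern form $\omega$ of the Hodge bundle $H^{2,0}$. If, moreover, the very general fiber has Picard number one, then
\[
\mu=\frac{\epsilon_n\,\pi^{11}}{21\cdot 10!\,(2n-2)^{43/2}\,(\kappa,\kappa)^{21/2}}
\prod_{p\nmid n-1}\left(1+p^{-11}\right)\cdot\omega ,
\]
where $p$ runs over primes, $\epsilon_2=2$, and $\epsilon_n=4$ for $n>2$.
\end{thm}

In general $\mu$ is given by an integral over the isotropic part of the boundary of the K\"ahler cone; see (\ref{eq-rho}). Section \ref{sec-periods} contains the lattice point estimates. Both theorems are deduced in section \ref{sec-families}, and their counterpart for generalized Kummer varieties is Theorem \ref{thm-kummer} in section \ref{sec-kummer}.

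Markman and Mehrotra \cite{MM} proved that Hilbert schemes of projective $K3$ surfaces are dense in the full $21$-dimensional marked moduli space; see also \cite{AnV}. Mongardi and Pacienza \cite{MP} proved that varieties {\em birational} to Hilbert schemes are dense in polarized and lattice polarized moduli spaces. They note that flops prevent the argument of \cite{MM} from giving an isomorphism there. For $n=2$, Debarre and Macr\`i showed that actual Hilbert squares are dense in the $20$-dimensional polarized moduli spaces (\cite{DM}, \cite[Corollary 5.5]{debarre}). For arbitrary families, Green's argument gives a dense set of jumps of the Picard number (\cite[Proposition 5.20]{voisin}, \cite{oguiso}), and the new class can be taken to be isotropic \cite{DIKM}. Asymptotic counts of such Hodge classes are due to Tayou \cite{tayou} for polarized families and to Filip \cite{filip} for generic twistor families of $K3$ surfaces.

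To obtain an isomorphism, one must show that the new class defines a face of the K\"ahler cone. On a curve, the point where the class becomes algebraic cannot be perturbed. The Picard number may jump there by more than one, and the additional walls may hide the face. A similar obstacle is behind open questions in \cite{DIKM} and \cite{ASV}; the latter paper relates it to the Zilber--Pink conjecture. Our main step, Lemmas \ref{lem-isolated} and \ref{lem-walls}, shows that the additional walls hide only a proportion zero of the classes, however much the Picard number jumps.

\section{Density of periods}\label{sec-periods}

In this section $\Lambda$ is any integral lattice of signature $(3,D-1)$, $D\geq 2$. Set $V:=\Lambda\otimes\RR$ and fix a Euclidean norm $|\cdot|$ on $V$. Let $G$ be the identity component of $O(V)$ and $\Gamma$ a finite index subgroup of $G\cap O(\Lambda)$. Fix $\delta_0\in\Lambda$, with $(\delta_0,\delta_0)=-d\neq0$ and $\delta_0^\perp$ indefinite, and set $\Sigma:=\Gamma\delta_0$. The main case is $d>0$, which forces $D\geq3$. The case $d<0$ is used only for Theorem \ref{thm-density}(\ref{item-L}).

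On a non-degenerate real quadratic space, we normalize Lebesgue measure by means of an orthonormal basis. Its quotient by the differential of $x\mapsto(x,x)$ is the {\em Leray measure} of the isotropic cone. Denote the Leray measure of $V$ by $\nu$. It is $G$-invariant and homogeneous of degree $D$, and affine hyperplanes are $\nu$-null.

Let $B\subset\CC$ be a disc and $\sigma:B\to V\otimes\CC$ a holomorphic map, such that $(\sigma,\sigma)=0$, $(\sigma,\bar\sigma)>0$, and the line $\CC\sigma(b)$ is not constant. Set
\[
V_b:=\{x\in V:(\sigma(b),x)=0\},\quad \Lambda_b:=\Lambda\cap V_b,\quad
V_\infty:=\bigcap_{b}V_b,\quad N:=\Lambda\cap V_\infty .
\]
The space $V_b$ has signature $(1,D-1)$. Let $\nu_b$ be its Leray measure. Choose $\kappa_b\in V_b$ of positive square, continuously in $b$, and let $\C_b$ be the component of $\{x\in V_b:(x,x)>0\}$ containing $\kappa_b$. For Borel sets $A\subset V$ and $U\subset B$, set
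\begin{equation}\label{eq-rho}
\rho_A(U):=\int_U\frac{2}{(\sigma,\bar\sigma)}
\int_{\{x\in A\cap V_b\,:\,0<(x,\kappa_b)\leq1\}}|(\sigma'(b),x)|^2\,d\nu_b(x)\,d^2b ,
\end{equation}
where $d^2b$ is the area element.

A {\em pair} is a couple $(b,\delta)$ with $\delta\in(\Sigma\cap\Lambda_b)\setminus N$ and $(\delta,\kappa_b)>0$. Its {\em degree} is $(\delta,\kappa_b)$. A property holds for {\em almost all pairs} if, for each compact $K\subset B$, it fails for only $o(R^D)$ pairs with $b\in K$ and degree at most $R$. Implied constants may depend on $K$ and on the fixed data.

Assume for the moment that $d>0$. Let $C\geq1$, and let $\Delta=-\Delta\subset\Lambda$ be a set of classes $w$ with $-C\leq(w,w)<0$. The {\em walls} in $\C_b$ are the hyperplanes $w^\perp$, $w\in\Delta\cap\Lambda_b$. They form a locally finite collection. Assume that no $\kappa_b$ lies on a wall, and let $\K_b\subset\C_b$ be the open chamber containing $\kappa_b$. A class $\delta\in\Sigma\cap\Lambda_b$, or a pair $(b,\delta)$, is {\em extremal} if every $\alpha$ in some non-empty open subset of $\C_b\cap\delta^\perp$ satisfies $\alpha-\varepsilon\delta\in\K_b$ for all small $\varepsilon>0$. Set
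\[
\Delta_N^+:=\{w\in\Delta\cap N:(w,\kappa_b)>0\},\qquad
\A:=\{x\in V:(x,w)\geq0\ \ \forall w\in\Delta_N^+\}.
\]
By continuity, neither set depends on $b$. The goal of the section is the following count.

\begin{prop}\label{prop-main}
Assume that $d>0$. Let $U$ be a non-empty relatively compact open subset of $B$ whose boundary has area zero. The number of extremal pairs with $b\in U$ and degree at most $R$ is $(c\,\rho_\A(U)+o(1))R^D$, where $c>0$ is the constant of Lemma \ref{lem-mixing}. Furthermore, $\rho_\A(U)>0$.
\end{prop}

We need four lemmas. The first three allow either sign of $d$.

The vectors of square one in $\C_b$ form a hyperbolic space. Each such vector $y$ defines a Euclidean norm on $V_b$ by $\|x\|_y^2:=2(x,y)^2-(x,x)$, and
\begin{equation}\label{eq-norms}
|(x,x')|\leq\|x\|_y\|x'\|_y,\qquad \|x\|_{y'}\leq e^{\dist(y,y')}\|x\|_y .
\end{equation}
If $y$ is proportional to $\kappa_b$, then $\|\cdot\|_y$ is comparable to $|\cdot|$, uniformly for $b\in K$. In particular, pairs satisfy $|\delta|\asymp 1+(\delta,\kappa_b)$.

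Write $\delta_0=e_+-\frac d2e_-$, with $e_\pm\in V$ isotropic and $(e_+,e_-)=1$, and set $V':=\{e_+,e_-\}^\perp$. Let $a_R\in G$ multiply $e_\pm$ by $R^{\pm1}$ and fix $V'$. Let $H$ and $P$ be the stabilizers in $G$ of $\delta_0$ and $e_+$. Let $Q\subset G$ consist of the elements preserving the ray of $e_-$ and acting trivially on $e_-^\perp/\RR e_-$. The group $Q$ acts simply transitively on each level set of $(x,x)$ in the half-space $(x,e_-)>0$. Hence multiplication embeds $Q\times H$ and $Q\times P$ as open subsets of $G$. The Lie algebras of $Q$ and $P$ are $e_-\wedge V$ and $\wedge^2(e_+^\perp)$. Therefore, for $R\geq1$,
\begin{equation}\label{eq-contract}
{\rm Ad}(a_R)\text{ does not expand }{\rm Lie}(Q),\quad
{\rm Ad}(a_R^{-1})\text{ does not expand }{\rm Lie}(P).
\end{equation}

The group $H$ is the identity component of $O(\delta_0^\perp)$, and $\Gamma_H:=\Gamma\cap H$ is a lattice in it \cite{BHC}. Normalize $dh$ so that $Y:=H/\Gamma_H$ has volume one, and let $Y^+:=Y\cup\{\infty\}$ be the one-point compactification. Let $dq$ be the left Haar measure on $Q$ which corresponds to $\nu$ under $q\mapsto qe_+$. Normalize the Haar measure of $G$ to be $dq\,dh$ on $QH$. In the coordinates $qa_Rh$, it is $R^Ddq\,dh$.

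Fix $g\in G$ and $R\geq1$. If $\delta=\gamma\delta_0$, $\gamma\in\Gamma$, lies in the half-space $(x,ge_-)>0$, then $\gamma=gqa_Rh$ with $q\in Q$ and $h\in H$. The point $(q,z):=(q,h\Gamma_H)$ of $Q\times Y$ is determined by $\delta$, and we call it the {\em coordinates} of $\delta$. While $\delta/R$ stays in a compact subset of the half-space, $q$ stays in a compact subset of $Q$, and
\begin{equation}\label{eq-delta-q}
\delta/R=gqe_++O(R^{-2}).
\end{equation}
For $D\geq3$ these half-spaces cover $V\setminus\{0\}$. For $D=2$ they do so if we also allow the two isotropic summands of $\delta_0$ to be interchanged. The interchange comes from a reflection fixing $\delta_0$, so it does not affect our normalizations.

The first lemma is a variant of the counting theorems of \cite{DRS,EM}. We include a proof, by the method of Eskin and McMullen, because we need the second coordinate.

\begin{lem}\label{lem-mixing}
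Set $c:={\rm vol}(G/\Gamma)^{-1}$, and let $R\to\infty$.
\begin{enumerate}
\item For $F\in C_c(Q\times Y^+)$ we have $R^{-D}\sum F(q,z)\to c\int F\,dq\,dz$. The sum is over the coordinates of all $\delta\in\Sigma$ with $(\delta,ge_-)>0$.
\item If $\Phi:V\to\RR$ is bounded, has bounded support, and is continuous at $\nu$-almost every point, then $R^{-D}\sum_{\delta\in\Sigma}\Phi(\delta/R)\to c\int\Phi\,d\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We claim that for $\chi\in L^1(Y)$, $\Psi\in C_c(G/\Gamma)$, and $g'\in G$,
\begin{equation}\label{eq-translates}
\int_Y\chi(z)\Psi(g'a_Rz)\,dz\ \longrightarrow\ c\int_Y\chi\int_{G/\Gamma}\Psi .
\end{equation}
By approximation, we may assume that $\chi$ is the sum of the $\Gamma_H$-translates of some $\tilde\chi\in C_c(H)$. Take $\beta\in C_c(Q)$ non-negative, of integral one, and supported near $1$. The group $G$ is simple and non-compact with finite center, so its action on $G/\Gamma$ is mixing \cite{HM}. Thus $\iint\beta(q)\tilde\chi(h)\Psi(g'a_Rqh)\,dq\,dh$ tends to the right side of (\ref{eq-translates}). By (\ref{eq-contract}), $a_Rqa_R^{-1}$ stays near $1$, so $\Psi(g'a_Rqh)$ is uniformly close to $\Psi(g'a_Rh)$. Shrinking the support of $\beta$ proves the claim.

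Define $F_R$ on $G/\Gamma_H$ by $F_R(gqa_Rz):=F(q,z)$, and by zero elsewhere. Take $\psi\in C_c(G)$ non-negative, of integral one, and supported near $1$. Set $\Psi(\xi\Gamma):=\sum_{\gamma\in\Gamma}\psi(\xi\gamma)$. Unfolding, (\ref{eq-translates}), and dominated convergence give
\begin{multline}\label{eq-smoothed}
R^{-D}\int_G\psi(\xi)\sum_{\gamma\in\Gamma/\Gamma_H}F_R(\xi\gamma)\,d\xi\\
=\int_Q\int_YF(q,z)\Psi(gqa_Rz)\,dz\,dq\ \longrightarrow\ c\int F .
\end{multline}
It remains to remove $\psi$. Let $q$ lie in a compact set and let $\xi$ be near $1$. Write $\xi gq=gqq_1p$ and $a_R^{-1}pa_R=q_2h$, with $q_i\in Q$, $p\in P$, and $h\in H$. Then
\[
\xi gqa_R=g\cdot qq_1(a_Rq_2a_R^{-1})\cdot a_Rh .
\]
By (\ref{eq-contract}), $q_1$, $a_Rq_2a_R^{-1}$, and $h$ are near $1$, uniformly in $R\geq1$. Choose $F^1\geq0$ in $C_c(Q)$, equal to $1$ near the projection of the support of $F$. Given $\varepsilon>0$, uniform continuity yields $|F_R(\xi x)-F_R(x)|\leq\varepsilon F^1_R(\xi x)$ for all $x$ and $R\geq 1$, once $\xi$ is close enough to $1$. Now apply (\ref{eq-smoothed}) to $F$ and to $F^1$.

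(2) For $\Phi\in C_c(V\setminus\{0\})$, use (1), (\ref{eq-delta-q}), and a partition of unity. Summing over dyadic shells, we get $\#\{\delta\in\Sigma:|\delta|\leq R\}\ll R^D$. So no mass accumulates at the origin, and the statement holds for $\Phi\in C_c(V)$. The extension to the stated $\Phi$ is a general property of weak convergence of measures.
\end{proof}

The next lemma is a quantitative form of Green's argument; compare \cite{tayou}.

\begin{lem}\label{lem-pairs}
Let $U$ be as in Proposition \ref{prop-main}.
\begin{enumerate}
\item The number of $b\in K$ with $x\in V_b$ is bounded uniformly in $x\in V\setminus V_\infty$.
\item If $\nu(\partial A)=0$, then the number of pairs of degree at most $R$, with $b\in U$ and $\delta/R\in A$, is $(c\rho_A(U)+o(1))R^D$.
\item For $b$ outside a discrete set, $(\sigma'(b),\cdot)$ is non-zero on $V_b$. Consequently, $\rho_V(U)>0$.
\end{enumerate}
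\end{lem}

\begin{proof}
(1) Set $f_x(b):=(\sigma(b),x)$. By Rouch\'e's theorem, the number of zeros of $f_x$ in $K$ is locally bounded on the unit sphere of $V/V_\infty$, which is compact.

(2) Every Borel function $\varphi\geq0$ on $B\times V$ satisfies
\begin{equation}\label{eq-area}
\int\sum_{f_x(b)=0}\varphi(b,x)\,d\nu(x)
=\int_B\frac2{(\sigma,\bar\sigma)}\int_{V_b}\varphi(b,x)|f_x'(b)|^2\,d\nu_b(x)\,d^2b .
\end{equation}
This is the area formula for the map $(b,x)\mapsto x$, defined on the manifold of couples with $x\in V_b$ non-zero and isotropic. Indeed, the real Jacobian of $f_x(b)$ with respect to $b$ is $|f'_x(b)|^2$, and its Jacobian with respect to the component of $x$ in the plane $V_b^\perp$ is $(\sigma,\bar\sigma)/2$.

For $x\in A\setminus V_\infty$ with $|(x,x)|<1$, let $\Phi(x)$ be the number of $b\in U$ with $f_x(b)=0$ and $0<(x,\kappa_b)\leq1$. Set $\Phi(x):=0$ otherwise. Then $\Phi$ is bounded and has bounded support, and for large $R$ the number we seek is $\sum_\delta\Phi(\delta/R)$. By (\ref{eq-area}), $\int\Phi\,d\nu=\rho_A(U)$. The same formula shows that, for $\nu$-almost every $x$, each zero $b$ of $f_x$ is simple, lies off $\partial U$, and has $(x,\kappa_b)\neq0,1$. If, in addition, $x\notin\partial A\cup V_\infty$, then $\Phi$ is constant near $x$. So Lemma \ref{lem-mixing}(2) applies.

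(3) If $\sigma'(b)$ is orthogonal to $V_b$, then it lies in the span of $\sigma(b)$ and $\bar\sigma(b)$. Since $(\sigma',\sigma)=0$, it then lies in $\CC\sigma(b)$, and this happens only on a discrete set. The last assertion follows because $\partial\C_b$ spans $V_b$.
\end{proof}

To a pair $(b,\delta)$ we attach a vector $y_\delta\in\C_b$ of square one. If $d>0$, it is proportional to the projection $\kappa_b+(\kappa_b,\delta)\delta/d$ of $\kappa_b$ to $\delta^\perp$. If $d<0$, it is proportional to $\delta$. The pair is {\em $M$-isolated} if every non-zero $u\in\Lambda_b\cap\delta^\perp$ has $\|u\|_{y_\delta}>M$.

\begin{lem}\label{lem-isolated}
For each $M$, almost all pairs are $M$-isolated.
\end{lem}

\begin{proof}
There are $O((\varepsilon R)^D)$ pairs over $K$ with $|\delta|\leq\varepsilon R$. So it suffices to treat the pairs with $\delta/R$ in a fixed compact subset of a half-space $(x,ge_-)>0$. Their coordinates $(q,z)$ have $q$ in a compact set $Q_0$, and their degrees are comparable to $R$. For $z=h\Gamma_H$ set $L_z:=h(\Lambda\cap\delta_0^\perp)$. The isometry $T:=(gqa_R)^{-1}$ maps $\delta$ to $\delta_0$ and $\Lambda\cap\delta^\perp$ onto $L_z$.

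Let $\sigma_q(b)$ be the component of $(gq)^{-1}\sigma(b)$ in $V'\otimes\CC$, and set $y_0:=|d|^{-1/2}(e_++\frac{|d|}2e_-)$. We claim that
\begin{equation}\label{eq-limit-frame}
T\sigma(b)=\sigma_q(b)+O(R^{-1}),\qquad Ty_\delta=y_0+O(R^{-1}).
\end{equation}
The vector $(gq)^{-1}\sigma(b)$ is bounded. Its $e_-$-coefficient is $(\sigma(b),gqe_+)$, which is $O(R^{-2})$ by (\ref{eq-delta-q}). This gives the first estimate. If $d<0$, then $Ty_\delta=y_0$. If $d>0$, then $T\kappa_b=(\kappa_b,\delta)e_-+O(1)$, and the projection of $e_-$ to $\delta_0^\perp$ is a positive multiple of $y_0$. This gives the second estimate.

Let $Z$ be the union of $Q_0\times\{\infty\}$ and the set of $(q,z)\in Q_0\times Y$, for which there are $b\in K$ and $u\in L_z\setminus\{0\}$ with
\begin{equation}\label{eq-Z}
(\sigma(b),gqe_+)=0,\qquad(\sigma_q(b),u)=0,\qquad 2(u,y_0)^2-(u,u)\leq M^2 .
\end{equation}
The first equation implies that the real and imaginary parts of $\sigma_q(b)$ span a positive plane. This plane is orthogonal to $y_0$. Hence the quadratic form in (\ref{eq-Z}) is positive definite on $\sigma_q(b)^\perp$.

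Consider a sequence of solutions $(q_i,z_i,b_i,u_i)$ of (\ref{eq-Z}), with $(q_i,z_i,b_i)\to(q,z,b)$ and $z\neq\infty$. By positive definiteness the $u_i$ are bounded. A subsequence then converges to a non-zero vector of $L_z$, which solves (\ref{eq-Z}). Thus $Z$ is compact. By (\ref{eq-limit-frame}), the same argument applies to the vectors $Tu$, where $u$ witnesses that a pair is not $M$-isolated and $R\to\infty$. So any neighborhood of $Z$ contains the coordinates of all such pairs, once $R$ is large.

The set $Z$ has measure zero. Indeed, for almost every $q$ we have $gqe_+\notin V_\infty$, so the first equation of (\ref{eq-Z}) has finitely many solutions $b\in K$. Fix one of them, and fix a non-zero $\lambda\in\Lambda\cap\delta_0^\perp$. The analytic function $h\mapsto(\sigma_q(b),h\lambda)$ is not identically zero, because $H$ acts irreducibly on $\delta_0^\perp$. As $H$ is connected, the zero set is null. There are only countably many $\lambda$, so Fubini's theorem applies.

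Finally, apply Lemma \ref{lem-mixing}(1) to a function $F\geq0$ which equals $1$ near $Z$ and has arbitrarily small integral. Each $\delta$ occurs in a bounded number of pairs over $K$, by Lemma \ref{lem-pairs}(1), and the lemma follows.
\end{proof}

\begin{lem}\label{lem-walls}
Assume that $d>0$. For almost all pairs $(b,\delta)$, the segment from $\kappa_b$ to $y_\delta$ meets no wall $w^\perp$ with $w\notin N\cup\QQ\delta$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-isolated}, it suffices to show that there are $O(R^D/M)$ exceptions over $K$ which are $M$-isolated and of degree at most $R$, with a constant independent of $M\geq1$. We bound the size of $w$, and then the number of pairs that a given $w$ can obstruct.

Let $(b,\delta)$ be such an exception, obstructed by $w$. We work in the hyperbolic space of $\C_b$. Let $\kappa$ be the point given by $\kappa_b$, let $p$ be the point where the segment meets $w^\perp$, and let $y_w$ be the point of $w^\perp$ nearest to $\kappa$. Set
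\[
t:=\dist(\kappa,y_w)\ \leq\ s:=\dist(\kappa,p)\ \leq\ \ell:=\dist(\kappa,y_\delta).
\]
We have $\sinh\ell=(\delta,\kappa)/\sqrt d$ and $\|w\|_\kappa^2=-(w,w)\cosh2t$. Hence $e^\ell\ll R$ and $e^t\asymp|w|$.

The class $dw+(w,\delta)\delta$ is a non-zero element of $\Lambda_b\cap\delta^\perp$. It is $d$ times the projection of $w$ to $\delta^\perp$, and this projection does not increase $\|\cdot\|_{y_\delta}$. As $\|w\|_p\leq\sqrt C$, isolation and (\ref{eq-norms}) give $M<d\sqrt Ce^{\ell-s}\ll R/|w|$. Thus
\begin{equation}\label{eq-w-small}
|w|\ll R/M .
\end{equation}
The hyperbolic Pythagorean theorem gives $\cosh s=\cosh t\cdot\cosh\dist(y_w,p)$. So $\dist(y_w,p)\leq s-t+\log4$, and $\dist(y_w,y_\delta)\leq\ell-t+\log4$. As $\|\delta\|_{y_\delta}=\sqrt d$, we get
\begin{equation}\label{eq-delta-small}
\|\delta\|_{y_w}\ll R/|w| .
\end{equation}

Now fix $b$ and $w$, and hence $y_w$. We claim that the classes $\delta$ which occur are $C^{-1/2}$-separated for the norm $\|\cdot\|_{y_w}$. Suppose that $\delta$ and $\delta+u$ both occur, with $0<\|u\|_{y_w}<C^{-1/2}$. The integers $(u,u)$ and $(u,w)$ have absolute value less than one, by (\ref{eq-norms}), so they vanish. Since $\delta$ and $\delta+u$ have the same square, $(u,\delta)=0$ as well. Therefore
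\[
(u,\kappa)=(u,y_w)\cosh t=(u,y_\delta)\cosh\ell .
\]
Since $u$ is isotropic and $t\leq\ell$, we get $\|u\|_{y_\delta}\leq\|u\|_{y_w}<1$. This contradicts isolation and proves the claim.

In a suitable orthonormal basis for $\|\cdot\|_{y_w}$, the quadratic form of $V_b$ is $x_1^2-x_2^2-\dots-x_D^2$. Each $\delta$ lies within distance $\sqrt d$ of the isotropic cone, and inside the ball (\ref{eq-delta-small}). Comparing volumes, we find that $O((R/|w|)^{D-1})$ classes $\delta$ occur for the given $b$ and $w$.

Each $w\notin N$ lies in $\Lambda_b$ for a bounded number of $b\in K$. The classes of a given non-zero square form finitely many $\Gamma$-orbits \cite[Theorem 6.9]{BHC}. Hence $\#\{w\in\Delta:|w|\leq r\}\ll r^D$, by Lemma \ref{lem-mixing}(2) applied to these orbits. Summing over dyadic ranges of $|w|$ subject to (\ref{eq-w-small}), we bound the number of exceptions by a constant times
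\[
\sum_{2^j\ll R/M}2^{jD}(R/2^j)^{D-1}\ \ll\ R^D/M .\qedhere
\]
\end{proof}

\begin{proof} (Of Proposition \ref{prop-main}).
The cone $\A$ is the preimage of a closed convex set under the surjection $V\to{\rm Hom}(N,\RR)$. On the isotropic cone this map is a submersion away from the null set $N\otimes\RR$. Hence $\nu(\partial\A)=0$, and Lemma \ref{lem-pairs}(2) applies to $\A$.

Let $(b,\delta)$ be a pair with $\delta\in\A$ which satisfies the conclusion of Lemma \ref{lem-walls}. The points of the segment are positive multiples of classes $\kappa_b+\tau\delta$, $\tau\geq0$, so they pair positively with $\Delta_N^+$. Thus no wall other than $\delta^\perp$ meets the segment, and none meets a small ball around $y_\delta$. The half of this ball on which $(\cdot,\delta)>0$ meets the segment, so it lies in $\K_b$. Hence the pair is extremal. This proves the lower bound.

For the upper bound, fix $\varepsilon>0$ and a finite set $I\subset\Delta_N^+$, and let $A$ be the set of $x$ with $(x,w)\geq-\varepsilon$ for all $w\in I$. Suppose that $(b,\delta)$ is extremal, $b\in U$, and $(\delta,w)<-\varepsilon R$ for some $w\in I$. For large $R$, both the square of $\delta-w$ and its pairing with $\kappa_b$ are positive, so $\delta-w\in\C_b$. Choose $\alpha\in\C_b\cap\delta^\perp$ in the closure of $\K_b$. Then $0<(\delta-w,\alpha)=-(w,\alpha)\leq0$, which is absurd. So for large $R$ all extremal pairs over $U$ have $\delta/R\in A$. Apply Lemma \ref{lem-pairs}(2) and let $A$ decrease to $\A$.

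It remains to prove positivity. The classes $w\in\Delta_N^+$ satisfy $|w|\ll1+(w,\kappa_b)$. Only finitely many have $(w,\kappa_b)\leq1$, so in fact $|w|\ll(w,\kappa_b)$. Hence $\kappa_b$ is interior to $\A$. Since $V_b$ varies with $b$, the rank of $N$ is less than $D$, and there is a non-zero $v\in V_b\cap N^\perp$. If $v$ is proportional to $\kappa_b$, then $\Delta_N^+$ is empty and $\A=V$. Otherwise, the line $\kappa_b+\RR v$ lies in the interior of $\A$, avoids the origin, and meets $\partial\C_b$. In both cases the cone $\A$ contains a non-empty open subset of $\partial\C_b$. As $D\geq3$, proper subspaces of $V_b$ are $\nu_b$-null. By Lemma \ref{lem-pairs}(3), the inner integral in (\ref{eq-rho}) is positive for $b$ outside a discrete set.
\end{proof}

We evaluate the measure in the polarized case. Set $\omega:=-\frac{i}{2\pi}\partial\bar\partial\log(\sigma,\bar\sigma)$, and let $v_l$ be the volume of the unit ball of $\RR^l$.

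\begin{lem}\label{lem-polarized}
Suppose that $\kappa_b=\kappa$ is a constant class in $N$. Set $l:=D-{\rm rank}(N)$. Then
\[
\rho_\A=\Big(\pi v_l\int(x,x)^{l/2}\,dx\Big)\,\omega ,
\]
where the integral is over the $x\in\A\cap(N\otimes\RR)$ with $(x,x)>0$ and $0<(x,\kappa)\leq1$.
\end{lem}

\begin{proof}
The space $V_b$ is the orthogonal sum of $N\otimes\RR$ and a negative definite space $W_b$ of dimension $l$. Modulo $\sigma(b)$, the vector $\sigma'(b)$ equals some $\tau\in W_b\otimes\CC$. With $\|\tau\|^2:=-(\tau,\bar\tau)$, we have $\omega=\|\tau\|^2d^2b/(\pi(\sigma,\bar\sigma))$. The isotropic vectors above a given $x\in N\otimes\RR$ form a sphere in $W_b$ of radius $r=(x,x)^{1/2}$. Its Leray measure is $lv_lr^{l-2}/2$, and the mean of $|(\tau,\cdot)|^2$ over it is $r^2\|\tau\|^2/l$. Substitute these values in (\ref{eq-rho}).
\end{proof}

\section{Density in families}\label{sec-families}

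We now deduce Theorems \ref{thm-density} and \ref{thm-count}. Let $\Lambda$ be the lattice (\ref{eq-lattice}), so that $D=21$. A {\em marking} of $X$ is an isometry $\eta:H^2(X,\ZZ)\to\Lambda$, and the {\em period} of $(X,\eta)$ is the line $\eta(H^{2,0}(X))$. For a $K3$ surface $S$, there is a decomposition of Hodge structures
\[
H^2(S^{[n]},\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta_S ,
\]
compatible with families, where $2\delta_S$ is the class of the divisor of non-reduced subschemes \cite{beauville}. So a marking of $S$ extends to one of $S^{[n]}$ sending $\delta_S$ to $\delta_0$. Fix a connected component of the moduli space of marked $K3$ surfaces. The associated marked Hilbert schemes lie in one component $\fM^0_\Lambda$ of the moduli space of marked manifolds. Let $Mon\subset O(\Lambda)$ be the monodromy group, that is, the stabilizer of $\fM^0_\Lambda$. We use the following known results.

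\begin{thm}\label{thm-known}
\begin{enumerate}
\item\label{item-torelli}
{\rm(\cite{verbitsky}, \cite[Theorem 1.3 and Section 4]{markman-survey})}
Let $(X,\eta)$ and $(X',\eta')$ be points of $\fM^0_\Lambda$ with the same period. Then $\eta'^{-1}\eta$ maps the positive cone of $X$ to that of $X'$. If it maps some K\"ahler class to a K\"ahler class, then it is induced by an isomorphism.
\item\label{item-walls}
{\rm(\cite{AV1,AV2}, see also \cite{mongardi-cones})}
There is a $Mon$-invariant set $\Delta=-\Delta\subset\Lambda$ of classes of bounded negative square, with the following property. For every $(X,\eta)\in\fM^0_\Lambda$, the K\"ahler cone of $X$ is one of the chambers cut out in the positive cone by the $(1,1)$-classes in $\eta^{-1}(\Delta)$.
\item\label{item-mon}
{\rm(\cite[Theorem 1.2 and Lemma 4.2]{markman-constraints})}
$Mon$ consists of the isometries which preserve the orientation of positive $3$-planes and act by $\pm1$ on $\Lambda^*/\Lambda$.
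\end{enumerate}
\end{thm}

Set $\Gamma:=Mon\cap G$. The set $Mon\cdot\delta_0$ is a finite union of $\Gamma$-orbits. We apply section \ref{sec-periods} to each of them, and from now on $c$ denotes the sum of their constants. Extremal classes on $X$ are defined as before, with respect to the K\"ahler cone. The next lemma extends the Torelli argument of \cite[Section 3]{MM} beyond Picard number one.

\begin{lem}\label{lem-diagonal}
Let $(X,\eta)\in\fM^0_\Lambda$. The map $E\mapsto\eta([E])/2$ is a bijection from the diagonal divisors of $X$ onto the extremal $(1,1)$-classes in $Mon\cdot\delta_0$.
\end{lem}

\begin{proof}
Let $\alpha$ be a K\"ahler class on a $K3$ surface $S$. As a class on $S^{[n]}$, it is the pull-back of a K\"ahler class of the symmetric product \cite{varouchas}. The class $-\delta_S$ is ample relative to the Hilbert--Chow morphism. Hence
\begin{equation}\label{eq-kahler}
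\alpha-\varepsilon\delta_S\text{ is a K\"ahler class on }S^{[n]},\text{ for all small }\varepsilon>0 .
\end{equation}
So $\delta_S$ is extremal. Every $K3$ surface has a marking in the chosen component, and two markings of $X$ in $\fM^0_\Lambda$ differ by an element of $Mon$. The map is therefore well defined. It is injective, since $E$ is prime of negative square, while distinct prime divisors pair non-negatively \cite[Proposition 4.2]{boucksom}.

Conversely, let an extremal class be given. Changing $\eta$ by an element of $Mon$, we may assume that it is $\delta_0$. The period of $(X,\eta)$ then lies in $\Lambda_{K3}\otimes\CC$. It is the period of a marked $K3$ surface $S$ in the chosen component, since the period map is surjective on each component \cite[Chapter VIII]{BHPV}. Identify the second cohomology groups of $X$ and $S^{[n]}$ through the markings.

Choose $\alpha$ in the open set given by extremality, and not orthogonal to any non-zero class of $\Pic(S)$. By Theorem \ref{thm-known}(\ref{item-torelli}), $\alpha$ lies in the positive cone of $S$. So a product of reflections in $(-2)$-classes of $\Pic(S)$ takes $\alpha$ to a K\"ahler class of $S$. These reflections belong to $Mon$ and fix both $\delta_0$ and the period. Changing the marking of $S^{[n]}$ accordingly, we may assume that $\alpha$ is K\"ahler on $S$. For small $\varepsilon$, the class $\alpha-\varepsilon\delta_0$ is K\"ahler on $X$ by the choice of $\alpha$, and on $S^{[n]}$ by (\ref{eq-kahler}). Theorem \ref{thm-known}(\ref{item-torelli}) gives an isomorphism $X\cong S^{[n]}$ matching $\eta^{-1}(\delta_0)$ with $\delta_S$.
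\end{proof}

\begin{lem}\label{lem-constant}
Set $k:=n-1$ and $s:=11$. Then
\[
c=\epsilon\,(2k)^{\frac12-2s}\prod_{p\nmid k}(1+p^{-s}),
\]
where $\epsilon=2$ if $k=1$, and $\epsilon=4$ otherwise.
\end{lem}

\begin{proof}
The orbit $Mon\cdot\delta_0$ consists of the classes of square $-2k$ which are congruent to $\pm\delta_0$ modulo $2k\Lambda$. Indeed, $Mon$ acts by $\pm1$ on $\Lambda^*/\Lambda$, and it contains the reflection in $\delta_0$ and the Eichler transvections. The transvections act transitively for each choice of sign \cite[Proposition 3.3]{GHS}. The two signs give the same set exactly when $k=1$.

Write $x=\delta_0+2k(\lambda+j\delta_0)$, with $\lambda\in\Lambda_{K3}$ and $j\in\ZZ$. Then
\[
(x,x)+2k=8k^2F(\lambda,j),\qquad F(\lambda,j):=\tfrac12(\lambda,\lambda)-j(kj+1).
\]
Consider a non-zero level set of an indefinite form in at least four variables. The number of its integral points in a large ball, subject to congruence conditions, is asymptotic to the singular integral times the product of the local densities \cite{BR}.

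The hypersurface $F=0$ is smooth modulo every prime $p$. The form $\frac12(\lambda,\lambda)$ is split of rank $2s$ over ${\mathbb F}_p$. It takes each non-zero value $p^{2s-1}-p^{s-1}$ times, and it takes the value zero $p^s$ times more. The polynomial $j(kj+1)$ has two roots if $p\nmid k$, and one otherwise. So the local density is $1+p^{-s}$ if $p\nmid k$, and $1$ otherwise.

The lattice $2k\Lambda$ has covolume $(2k)^{2s+3/2}$. The singular integral for $|x|\leq R$ is thus asymptotic to $8k^2(2k)^{-2s-3/2}\,\nu\{|x|\leq R\}$. Comparison with Lemma \ref{lem-mixing}(2) gives the formula.
\end{proof}

\begin{proof} (Of Theorem \ref{thm-count}).
Over a coordinate disc, mark the family so that its fibers lie in $\fM^0_\Lambda$, and let $\sigma$ be a holomorphic lift of the period map. By Theorem \ref{thm-known}(\ref{item-walls}), we are in the setting of section \ref{sec-periods}, and $\K_b$ is the K\"ahler cone of $X_b$. Effective divisors pair positively with $\kappa_b$. So, by Lemma \ref{lem-diagonal}, $\mathcal H(U,R)$ is the number of extremal pairs over $U$ of degree at most $R$. Proposition \ref{prop-main} proves the first assertion over the disc, with $\mu=c\rho_\A$.

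These measures agree on overlaps, being limits of the same counts. A general $U$ is cut by finitely many circles into pieces lying in coordinate discs. The circles contribute $o(R^{21})$, since they have neighborhoods of arbitrarily small measure.

The assertions about polarized families follow from Lemmas \ref{lem-polarized} and \ref{lem-constant}. When $N$ has rank one, we have $l=20$ and $v_l=\pi^{10}/10!$, and the integral in Lemma \ref{lem-polarized} equals $(\kappa,\kappa)^{-21/2}/21$.
\end{proof}

\begin{proof} (Of Theorem \ref{thm-density}).
(\ref{item-all}) Every non-empty open subset of $B$ contains a disc over which the family is non-isotrivial. After shrinking the disc, the Kodaira--Spencer stability theorem provides a continuous family of K\"ahler classes. Apply Theorem \ref{thm-count}.

(\ref{item-projective}) The case $m\geq2$ follows from (\ref{item-L}) with $r=1$. Suppose that $\Pic(X_b)\neq0$ for all $b$, and work over a disc as above. A class outside $N$ is of type $(1,1)$ only on a countable set, so there is a non-zero $\lambda\in N$. Apply Lemma \ref{lem-pairs}(2) to the slab $A=\{x:|(x,\lambda)|\leq\varepsilon\}$. Since $\nu(\lambda^\perp)=0$, formula (\ref{eq-area}) shows that $\rho_A(U)\to0$ as $\varepsilon\to0$. Hence almost all pairs satisfy $(\delta,\lambda)^2>(\delta,\delta)(\lambda,\lambda)$. In particular, some extremal pairs do. For these, $d\lambda+(\lambda,\delta)\delta$ is a class of positive square in $\Pic(S)$, so $S$ is projective.

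(\ref{item-L}) Every non-empty open subset of $B$ contains a submanifold of dimension $r+1$ on which the period map is an embedding. By (\ref{item-all}), some fiber over it is a Hilbert scheme $S^{[n]}$. The Kuranishi space of $S$ is a hypersurface in that of $S^{[n]}$ \cite{beauville}. So our submanifold contains an $r$-dimensional ball $B_0$ over which $X_b\cong S_b^{[n]}$, for a family of marked $K3$ surfaces $S_b$ whose period map is an embedding.

Choose $\lambda_r\in L$ of positive square and orthogonal to no $(-2)$-class of $L$. Complete it to an orthogonal basis $\lambda_1,\dots,\lambda_r$ of $L\otimes\QQ$ contained in $L$. Let $0\leq i<r$. Suppose that we have a ball $B_i\subset B_0$ of dimension $r-i$, and a marking for which $\lambda_1,\dots,\lambda_i$ are of type $(1,1)$ over $B_i$.

Apply section \ref{sec-periods} to a disc in $B_i$, to the lattice $\{\lambda_1,\dots,\lambda_i\}^\perp\subset\Lambda_{K3}$ of signature $(3,19-i)$, and to the class $\lambda_{i+1}$. The orthogonal complement of this class is indefinite because $r\leq19$. For $\Gamma$ take a finite index subgroup whose elements extend to isometries of $\Lambda_{K3}$ fixing $\lambda_1,\dots,\lambda_i$. Set $e:=|L^*/L|$. By Lemmas \ref{lem-pairs} and \ref{lem-isolated}, there is a $2e$-isolated pair $(b,\gamma\lambda_{i+1})$. Changing the marking, we may assume that $\gamma=1$. If $i+1<r$, then the locus in $B_i$ where $\lambda_{i+1}$ is of type $(1,1)$ contains a ball $B_{i+1}$ of dimension $r-i-1$, and we continue.

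The last step gives a point $b$ with $L\subset\Pic(S_b)$, such that every non-zero class of $\Pic(S_b)\cap L^\perp$ has square less than $-4e^2$. Suppose that a $(-2)$-class $u\in\Pic(S_b)$ is orthogonal to $\lambda_r$. Its projection $u'$ to $L^\perp\otimes\QQ$ has $(u',u')\geq-2$, and $eu'$ is integral. So $u'=0$ and $u\in L$, contrary to the choice of $\lambda_r$. Thus no such $u$ exists, and a product of reflections in $(-2)$-classes takes one of $\pm\lambda_r$ to an ample class. This gives the required embedding of $L$.
\end{proof}

\begin{rem}\label{rem-sharp}
Let $1\leq m\leq20$. The periods of Picard number greater than $m$ form a countable union of submanifolds of codimension $m+1$ in the period domain, on which $G$ acts transitively. By Sard's theorem, a general small translate of an $m$-dimensional ball in a Kuranishi space misses all of them. Any fiber $S^{[n]}$ of the resulting family has ${\rm rank}\,\Pic(S)\leq m-1$. So Theorem \ref{thm-density}(\ref{item-projective}) fails without its hypothesis, and part (\ref{item-L}) fails for $r\geq m$.

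Part (\ref{item-L}) also fails for $r=20$. The period plane of $S^{[n]}$ is then spanned by a sublattice of $\Lambda$ of fixed discriminant. Its Pl\"ucker vector is integral of fixed positive square, so these periods form a discrete set.
\end{rem}

\section{Density of generalized Kummer varieties}\label{sec-kummer}

For a complex $2$-torus $S$ and $n\geq2$, let $K^{[n]}(S)\subset S^{[n+1]}$ be the locus of subschemes whose points sum to zero. It is an irreducible holomorphic symplectic manifold of dimension $2n$, and
\[
H^2(K^{[n]}(S),\ZZ)=H^2(S,\ZZ)\oplus\ZZ\delta_S,\qquad(\delta_S,\delta_S)=-2n-2,
\]
where $2\delta_S$ is the class of the prime divisor of non-reduced subschemes \cite{beauville}. The lattice $H^2(S,\ZZ)$ is the even unimodular lattice $\Lambda_T$ of signature $(3,3)$. Define diagonal divisors and $\mathcal H(U,R)$ as in the introduction, with $K^{[n]}(S)$ in place of $S^{[n]}$.

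\begin{thm}\label{thm-kummer}
Let $\X\to B$ be a family of deformations of generalized Kummer varieties of dimension $2n$, with $m\geq1$ moduli.
\begin{enumerate}
\item The set of $b$, such that $X_b\cong K^{[n]}(S)$ for some complex $2$-torus $S$, is dense in $B$.
\item If $m\geq2$, or if $\Pic(X_b)\neq0$ for all $b$, then $S$ may be required to be an abelian surface.
\item If $L\subset\Lambda_T$ is primitive of signature $(1,r-1)$, with $r\leq\min(m-1,3)$, then $S$ may be required to admit a primitive embedding $L\hookrightarrow NS(S)$ whose image contains an ample class.
\item If $B$ is a Riemann surface, then Theorem \ref{thm-count} holds with $R^{-5}$ in place of $R^{-21}$, and its last formula becomes
\[
\mu=\frac{2\pi^3}{5\,(2n+2)^{11/2}\,(\kappa,\kappa)^{5/2}}\prod_{p\nmid n+1}(1+p^{-3})\cdot\omega .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Lambda:=\Lambda_T\oplus\ZZ\delta_0$ with $(\delta_0,\delta_0)=-2n-2$, so that $D=5$. We indicate the changes to section \ref{sec-families}.

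Identify $\Lambda_T$ with $\wedge^2\ZZ^4$. A period in $\Lambda_T\otimes\CC$ is isotropic, so it equals $\wedge^2F$ for a unique plane $F\subset\CC^4$. Its positivity says that $F$ is the space $H^{1,0}$ of a complex torus with the given orientation; see \cite{shioda}. We obtain a family of marked tori over the whole period domain of $\Lambda_T$, which is connected. This family replaces the chosen component of marked $K3$ surfaces, and it determines $\fM^0_\Lambda$.

Parts (\ref{item-torelli}) and (\ref{item-walls}) of Theorem \ref{thm-known} hold for this deformation type, by the same references. The group $Mon$ now consists of the isometries $g$ which preserve the orientation of positive $3$-planes and act on $\Lambda^*/\Lambda$ by the scalar $\det(g)$ \cite{markman-kummer,mongardi-monodromy}. It has finite index in $O(\Lambda)$, and it contains the reflection in $\delta_0$ and the Eichler transvections. So Lemma \ref{lem-constant} holds with $k=n+1$ and $s=3$.

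Statement (\ref{eq-kahler}) holds on $S^{[n+1]}$, and hence on $K^{[n]}(S)$. The K\"ahler cone of a $2$-torus is its whole positive cone. Lemma \ref{lem-diagonal} therefore holds with the same proof, and no reflections are needed.

The proofs of Theorems \ref{thm-count} and \ref{thm-density} now apply. The Kuranishi space of $S$ is again a hypersurface in that of $K^{[n]}(S)$. The lattices in the induction have signature $(3,3-i)$, which accounts for the bound $r\leq3$. For Picard number one, Lemma \ref{lem-polarized} gives $\rho_\A=\frac{\pi^3}{10}(\kappa,\kappa)^{-5/2}\omega$.
\end{proof}

\begin{thebibliography}{DIKM}

\bibitem[ASV]{ASV} E. Amerik, A. Soldatenkov, M. Verbitsky, {\em Reflective lattices and hyperk\"ahler manifolds}, arXiv:2605.28593.

\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, {\em Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), 13009--13045.

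\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, {\em Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 973--993.

\bibitem[AnV]{AnV} S. Anan'in, M. Verbitsky, {\em Any component of moduli of polarized hyperk\"ahler manifolds is dense in its deformation space}, arXiv:1008.2480.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\em Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be]{beauville} A. Beauville, {\em Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.

\bibitem[BHC]{BHC} A. Borel, Harish-Chandra, {\em Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem[BR]{BR} M. Borovoi, Z. Rudnick, {\em Hardy--Littlewood varieties and semisimple groups}, Invent. Math. 119 (1995), 37--66.

\bibitem[Bo]{boucksom} S. Boucksom, {\em Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004), 45--76.

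\bibitem[De]{debarre} O. Debarre, {\em Hyperk\"ahler manifolds}, arXiv:1810.02087.

\bibitem[DM]{DM} O. Debarre, E. Macr\`i, {\em On the period map for polarized hyperk\"ahler fourfolds}, arXiv:1704.01439.

\bibitem[DRS]{DRS} W. Duke, Z. Rudnick, P. Sarnak, {\em Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993), 143--179.

\bibitem[DIKM]{DIKM} Y. Dutta, E. Izadi, L. Kamenova, L. Marquand, {\em Some density results for hyperk\"ahler manifolds}, arXiv:2403.04868.

\bibitem[EM]{EM} A. Eskin, C. McMullen, {\em Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem[F]{filip} S. Filip, {\em Counting special Lagrangian fibrations in twistor families of K3 surfaces}, arXiv:1612.08684.

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, {\em Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009), 463--478.

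\bibitem[HM]{HM} R. Howe, C. Moore, {\em Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem[Ma1]{markman-constraints} E. Markman, {\em Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. 21 (2010), 169--223.

\bibitem[Ma2]{markman-survey} E. Markman, {\em A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and differential geometry, Springer Proc. Math. 8 (2011), 257--322.

\bibitem[Ma3]{markman-kummer} E. Markman, {\em The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023), 231--321.

\bibitem[MM]{MM} E. Markman, S. Mehrotra, {\em Hilbert schemes of K3 surfaces are dense in moduli}, arXiv:1201.0031.

\bibitem[Mo1]{mongardi-cones} G. Mongardi, {\em A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015), 583--591.

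\bibitem[Mo2]{mongardi-monodromy} G. Mongardi, {\em On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. 3 (2016), 385--391.

\bibitem[MP]{MP} G. Mongardi, G. Pacienza, {\em Density of Noether--Lefschetz loci of polarized irreducible holomorphic symplectic varieties and applications}, arXiv:1804.09440.

\bibitem[O]{oguiso} K. Oguiso, {\em Local families of K3 surfaces and applications}, J. Algebraic Geom. 12 (2003), 405--433.

\bibitem[S]{shioda} T. Shioda, {\em The period map of abelian surfaces}, J. Fac. Sci. Univ. Tokyo 25 (1978), 47--59.

\bibitem[T]{tayou} S. Tayou, {\em On the equidistribution of some Hodge loci}, arXiv:1801.05751.

\bibitem[Va]{varouchas} J. Varouchas, {\em K\"ahler spaces and proper open morphisms}, Math. Ann. 283 (1989), 13--52.

\bibitem[Ve]{verbitsky} M. Verbitsky, {\em Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986.

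\bibitem[Vo]{voisin} C. Voisin, {\em Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
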